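# Odd-even effect in attractive Fermi systems at every particle number and coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trapped one-dimensional fermions in two spin states with an attractive contact interaction. For every trap shape and coupling strength we prove that the ground-state energy is a convex function of the number of pairs. As a consequence, every system with even particle number binds its last particle more strongly than both of its odd neighbors. This turns the odd-even effect observed for up to six atoms into an exact statement for all particle numbers. For a harmonic trap we also prove a sharp upper bound on the curvature of the energy, which accounts for the observed downward trend of the separation energies. The convexity extends to the attractive Hubbard model on any finite graph.

---

Attraction between fermions leaves a characteristic mark on the energies of finite systems. In nuclei the energy needed to remove a neutron alternates with the neutron number, and this staggering contains information on both pairing and shell structure [1]. Small superconducting grains show a related parity effect [2].

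Zürn *et al.* observed such an effect for one to six atoms in a quasi-one-dimensional trap at one interaction strength [3]. They also found that the separation energies drift downward as the system grows. The effect has since been studied by exact diagonalization for up to six atoms [4], by coupled-cluster calculations for up to about 80 atoms [5], and by weak-coupling theory [6].

Rigorous results cover one half of the alternation. Using Lieb's spin-reflection positivity [7], Tian and Tang showed for Hubbard and pairing models that the energy of an odd system lies above the mean of its two even neighbors [8]. Their argument does not show that an even system lies below the mean of its odd neighbors, since it allows the pairs to bind into larger clusters. Such clustering does occur with four spin states. For two spin states, Goto recently proved that in free space in three dimensions the energy of $n$ bound pairs is $n$ times that of one pair [9]. This does not compare successive pair numbers in a trap.

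In this work we prove the missing half. We consider

$$
H=\sum_i\Big[\frac{p_i^2}{2m}+V(z_i)\Big]+g\sum_{i\in\uparrow,\;j\in\downarrow}\delta(z_i-z_j),\qquad g<0. \tag{1}
$$

The potential is any locally bounded function that tends to $+\infty$ as $|z|\to\infty$, or any bounded function between two hard walls. We thus treat a closed trap and neglect tunneling widths. Let $E(N)$ be the ground-state energy of $N$ particles, with $E(0)=0$. The removal energy and the staggering are

$$
S(N)=E(N-1)-E(N),\qquad \Delta(N)=\tfrac12(-1)^N\,[S(N)-S(N+1)].
$$

Our central result is that for every even $N\ge2$

$$
\boxed{\,D(N)\equiv E(N+2)-2E(N)+E(N-2)\ \ge\ 0.\,} \tag{2}
$$

Each added pair therefore costs at least as much energy as the previous one, however strong the attraction is. In particular, $E(2n)\ge nE(2)$ in every trap. The bound is sharp, since $D(2)\to0$ for two identical wells that are moved apart.

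For odd $N$, carrying the argument of Ref. [8] over to the continuum gives

$$
\Delta(N)\ \ge\ \frac{|g|}{2}\int dz\,[\rho_\uparrow(z)-\rho_\downarrow(z)]^2\ >\ 0, \tag{3}
$$

where $\rho_\uparrow$ and $\rho_\downarrow$ are the ground-state densities for $N_\uparrow=N_\downarrow+1$.

To combine the two inequalities, let $S_2(N)=E(N-2)-E(N)$. For even $N$ and odd $N'$ the definitions give

$$
S(N)=\tfrac12S_2(N)+\Delta(N-1),\qquad S(N')=\tfrac12S_2(N'+1)-\Delta(N').
$$

By eq. (2), $S_2$ does not increase along the even numbers. Hence

$$
\boxed{\,S(N)-S(N')\ \ge\ \Delta(N-1)+\Delta(N')\ >\ 0\,} \tag{4}
$$

for every even $N\ge2$ and every odd $N'\ge N-1$. The cases $N'=N\pm1$ are the complete odd-even effect, $\Delta(N)>0$ for all $N\ge1$. Between walls a distance $\ell$ apart, eqs. (3) and (4) and the Cauchy–Schwarz inequality give $\Delta(N)\ge|g|/2\ell$ for all $N$, whatever the potential inside.

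The proof of eq. (2) rests on the fact that a contact interaction acts on one orbital at a time. After truncation to $M$ orbitals, eq. (1) is a limit of Hamiltonians

$$
H=K\otimes1+1\otimes K-\sum_\alpha \hat n(v_\alpha)\otimes \hat n(v_\alpha). \tag{5}
$$

The two factors are the Fock spaces of the two spin states. Here $K=\sum h_{ij}c_i^\dagger c_j$ with a real symmetric matrix $h$, and $\hat n(v)=\sum v_iv_jc_i^\dagger c_j$ with a real vector $v$. A discrete auxiliary field [10] expresses $e^{-tH}$ as an average over a random one-particle propagator $U$. Each random sign changes one factor of $U$ by a matrix of rank one. We show in the Supplemental Material that, for this reason, the averaged polynomial

$$
\big\langle\det(\lambda^2-UU^T)\big\rangle=\sum_{n=0}^M(-1)^nZ_n\,\lambda^{2(M-n)} \tag{6}
$$

has only real zeros. Newton's inequalities then give $Z_n^2\ge Z_{n-1}Z_{n+1}$. At long times $Z_n$ behaves as $e^{-tE(2n)}$, which yields eq. (2).

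The mechanism that keeps the zeros real goes back to Heilmann and Lieb and to Lieb and Sokal [11]. It underlies the work of Marcus, Spielman and Srivastava on averaged characteristic polynomials [12]. Closely related zero-freeness results for Hubbard models were recently obtained by Rayudu *et al.*, with algorithmic applications [13], and by Mishra and Senthilkumar, who bound susceptibilities [14]. Lee–Yang zeros have also been used to bound spectral gaps [15]. To our knowledge the energy inequalities (2), (4) and (7) are new.

Equation (5) includes the attractive Hubbard model with real hopping and arbitrary site energies on any finite graph. It also includes contact interactions in two and three dimensions with an orbital cutoff. Equation (2) and the non-strict alternation $\Delta(N)\ge0$ therefore hold for every gas whose energies are limits of such models. This is the usual regularization of the zero-range gas throughout the BEC-BCS crossover.

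We now turn to the downward trend, for which we take a one-dimensional harmonic trap of frequency $\omega$. Its center-of-mass mode has energy $\hbar\omega$ at any coupling [16]. Combining this fact with the reality of the zeros, we obtain for all even $N\ge2$ and all $g\le0$

$$
\boxed{\,0\ \le\ D(N)\ \le\ 2\hbar\omega.\,} \tag{7}
$$

The upper bound is attained at $g=0$.

The separation energy reported in Ref. [3] is the interaction shift $E_{\rm sep}(N)=S_{g=0}(N)-S(N)$. Let $\Sigma(N)=E_{\rm sep}(N-1)+E_{\rm sep}(N)$ be its sum over the shell that closes at even $N$. Equations (3) and (7) become

$$
E_{\rm sep}(N)<E_{\rm sep}(N-1),\qquad -2\hbar\omega\le\Sigma(N+2)-\Sigma(N)\le0. \tag{8}
$$

Thus the separation energy drops whenever a shell is closed, and its shell average never rises. The published data give $\Sigma=-0.146$, $-0.316$ and $-0.428$ level spacings for $N=2$, $4$ and $6$, in agreement with eq. (8). This comparison is qualitative, because the experimental trap was anharmonic and its depth varied with $N$.

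The step from a closed to an open shell is $E_{\rm sep}(N+1)-E_{\rm sep}(N)=2\Delta(N)-\hbar\omega$. Since the bare level spacing has been subtracted, positivity of this step is a stronger requirement than eq. (4). We show that it fails in some double wells, so the trap-independent odd-even effect is the one for the removal energies $S(N)$. In a harmonic trap, with $\hbar=m=\omega=1$, we prove for odd $N$

$$
\Delta(N)\sqrt{(N+1)^2+8\Delta(N)}\ >\ |g|/4. \tag{9}
$$

It follows that the subtracted step at even $N$ is positive for $|g|\ge2(N+3)$. It is also positive at sufficiently weak coupling. We have not determined its sign between these two regimes. Equations (2)–(4), (7) and (8) have no such restriction.

In conclusion, we have shown that the energy of attractive two-component fermions is convex in the number of pairs. The removal energies therefore alternate at every particle number, for any trap and any strength of the attraction. In a harmonic trap the same method establishes the downward trend of the separation energies. These inequalities contain no adjustable parameters, so they can serve as checks on many-body calculations and on energies extracted from tunneling rates.

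## SUPPLEMENTAL MATERIAL

### Reduction to finitely many orbitals

We set $\hbar=m=1$. By spin rotation symmetry, $E(N)$ is attained with $N_\uparrow-N_\downarrow\in\{0,1\}$. Let $\phi_0,\phi_1,\dots$ be the real trap orbitals in order of increasing energy. Let $H_M$ be the restriction of the quadratic form of eq. (1) to states built from the first $M$ orbitals.

The estimate $\sup|f|^2\le\epsilon\|f'\|^2+\epsilon^{-1}\|f\|^2$ shows that the interaction is form bounded by the kinetic energy with arbitrarily small relative bound. Hence $H$ has discrete spectrum, and its form norm is equivalent to the noninteracting one. The truncations of any state of finite energy converge in this norm. By the standard convergence of Ritz–Galerkin approximations, the ground-state energies of $H_M$ tend to $E(N)$ and the resolvents converge strongly. Matrix elements of $e^{-tH_M}$ between fixed states therefore tend to those of $e^{-tH}$.

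The interaction in $H_M$ is $-\int dz\,\hat n(v_z)\otimes\hat n(v_z)$, with $v_z=|g|^{1/4}(\phi_0(z),\dots,\phi_{M-1}(z))$. Riemann sums approximate it in norm by interactions of the form (5). It is thus enough to prove eq. (2) for eq. (5).

### Spin reflection and odd particle numbers

This section follows Refs. [7, 8]. Write a real normalized state with fixed $N_\uparrow$ and $N_\downarrow$ in Schmidt form, $\Psi=\sum_kw_k\,\xi_k\otimes\zeta_k$ with $w_k>0$. The normalized states

$$
\Psi_\uparrow=\sum_kw_k\,\xi_k\otimes\xi_k,\qquad \Psi_\downarrow=\sum_kw_k\,\zeta_k\otimes\zeta_k
$$

contain $2N_\uparrow$ and $2N_\downarrow$ particles. Put $\hat n_\alpha=\hat n(v_\alpha)$. In the following difference the one-body terms cancel:

$$
\begin{aligned}
\langle H\rangle_\Psi-\tfrac12\big(\langle H\rangle_{\Psi_\uparrow}+\langle H\rangle_{\Psi_\downarrow}\big)
&=\tfrac12\sum_{\alpha,k,l}w_kw_l\big(\langle\xi_k|\hat n_\alpha|\xi_l\rangle-\langle\zeta_k|\hat n_\alpha|\zeta_l\rangle\big)^2\\
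&\ge\tfrac12\sum_\alpha\langle\hat n_\alpha\otimes1-1\otimes\hat n_\alpha\rangle_\Psi^2 .
\end{aligned}\tag{S1}
$$

In the last step we kept the terms $k=l$ and used the Cauchy–Schwarz inequality with $\sum w_k^2=1$. For $H_M$ the sum over $\alpha$ is an integral, and the last expression equals $\frac{|g|}2\int(\rho_\uparrow-\rho_\downarrow)^2$.

Apply this to the normalized truncations of a real ground state with odd $N$, and bound the energies of $\Psi_\uparrow$ and $\Psi_\downarrow$ from below by $E(N+1)$ and $E(N-1)$. The densities converge in $L^1$, so Fatou's lemma along a subsequence gives eq. (3). The integral is positive because $\int(\rho_\uparrow-\rho_\downarrow)=1$.

We need one more consequence. If $\Psi$ is a ground state of eq. (5) with $N_\uparrow=N_\downarrow=n$, then by eq. (S1) so is $\Psi_\uparrow$. Define

$$
\eta_n=\sum_{|I|=n}|I\rangle\otimes|I\rangle ,
$$

where $|I\rangle$ is the Slater determinant of the orbitals in the set $I$. Since $\langle\eta_n|\Psi_\uparrow\rangle=\sum_kw_k>0$,

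$$
E(2n)=-\lim_{t\to\infty}t^{-1}\ln\langle\eta_n|e^{-tH}|\eta_n\rangle . \tag{S2}
$$

### The auxiliary-field propagator

For an $M\times M$ matrix $U$, let $\Gamma(U)$ be the Fock-space operator that applies $U$ to every particle. Its matrix elements are the minors $\langle I|\Gamma(U)|I'\rangle=\det U_{II'}$. It satisfies

$$
\Gamma(UU')=\Gamma(U)\Gamma(U'),\qquad \Gamma(e^{-\tau h})=e^{-\tau K},\qquad \Gamma(1+a\,vv^T)=1+a\,\hat n(v).
$$

The last identity holds because the orbital $v$ is occupied at most once. Averaging over a sign $s=\pm1$ gives

$$
\big\langle\Gamma(1+s\sqrt\tau\,vv^T)\otimes\Gamma(1+s\sqrt\tau\,vv^T)\big\rangle=1+\tau\,\hat n(v)\otimes\hat n(v).
$$

Let $\tau=t/L$, and let $U$ be a product of $L$ blocks $e^{-\tau h}\prod_\alpha(1+s\sqrt\tau\,v_\alpha v_\alpha^T)$, with an independent uniform sign in every factor. The Lie product formula gives

$$
e^{-tH}=\lim_{L\to\infty}\big\langle\Gamma(U)\otimes\Gamma(U)\big\rangle . \tag{S3}
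$$

### Reality of the zeros

We prove the following statement.

*Let $U=T_k\cdots T_1$ with real matrices $T_j=T_j^0+s_ja_jb_j^T$ and independent uniform signs $s_j$. Let $u$ be the upper left $r\times r$ block of $U$. Let $X$ and $J$ be real symmetric $2r\times2r$ matrices with $J\ge0$. Then*

$$
p(\lambda)=\left\langle\det\left[X+\lambda J+\begin{pmatrix}0&u\\u^T&0\end{pmatrix}\right]\right\rangle \tag{S4}
$$

*has only real zeros or vanishes identically.*

We first treat signs that enter additively. For real vectors $\alpha_j$ and $\beta_j$ define

$$
F_k(Y)=\Big\langle\det\Big[Y+\sum_{j\le k}s_j(\alpha_j\beta_j^T+\beta_j\alpha_j^T)\Big]\Big\rangle .
$$

We claim that $F_k(Y)\ne0$ for every complex symmetric $Y$ with positive definite imaginary part. For $k=0$ this holds because $Yw=0$ implies $w^\dagger({\rm Im}\,Y)w=0$.

For the induction step write $\alpha=\alpha_k$ and $\beta=\beta_k$. The determinant formula for a rank-two perturbation gives

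$$
F_{k-1}\big(Y+x\alpha\alpha^T+y\beta\beta^T+s(\alpha\beta^T+\beta\alpha^T)\big)=f_0+f_1x+f_2y+f_3s+f_4(xy-s^2),
$$

with coefficients independent of $x$, $y$ and $s$. Hence $F_k(Y)=f_0-f_4$. By the induction hypothesis, $f(x,y)=f_0+f_1x+f_2y+f_4xy$ has no zero with ${\rm Im}\,x\ge0$ and ${\rm Im}\,y\ge0$. In particular $f_0\ne0$.

Suppose that $f_4=f_0$, and divide by $f_0$ so that both equal one.

- If $f_1f_2\ne0$, choose $x$ with $x^2=f_2/f_1$ and ${\rm Im}\,x\ge0$, and put $y=-1/x$. Then ${\rm Im}\,y\ge0$ and $f=0$.
- If $f_1=0$, then $f=1+(x+f_2)y$. Choose $x$ with large positive imaginary part and put $y=-1/(x+f_2)$. Then ${\rm Im}\,y>0$ and $f=0$. The case $f_2=0$ is symmetric.

Each case is a contradiction, which proves the claim.

We now reduce the product $U$ to the additive case. Let $\mathcal L$ be the block matrix with block indices $0,\dots,k$ that has identities on the diagonal, $-T_j$ at position $(j,j-1)$, and zeros elsewhere. Then $\det\mathcal L=1$, and the $(k,0)$ block of $\mathcal L^{-1}$ is $U$. Hence $u=P\mathcal L^{-1}P'$ with constant real matrices $P$ and $P'$. Put

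$$
\mathcal N=\begin{pmatrix}0&\mathcal L\\\mathcal L^T&0\end{pmatrix},\qquad
C=\begin{pmatrix}0&P\\P'^T&0\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}X+\lambda J&C\\C^T&-\mathcal N\end{pmatrix}.
$$

The determinant of $-\mathcal N$ is $\pm1$, independently of the signs, and

$$
C\mathcal N^{-1}C^T=\begin{pmatrix}0&u\\u^T&0\end{pmatrix}.
$$

Taking the Schur complement gives $\langle\det\mathcal M\rangle=\pm p(\lambda)$.

Each sign enters $\mathcal M$ through one term $s_j(\alpha_j\beta_j^T+\beta_j\alpha_j^T)$. By the claim, $\langle\det(\mathcal M+i\epsilon)\rangle\ne0$ for $\epsilon>0$ and ${\rm Im}\,\lambda>0$. Let $\epsilon\to0$. By Hurwitz's theorem, $p$ either vanishes identically or has no zero in the upper half plane. Its coefficients are real, so the statement follows.

### Convexity in the number of pairs

In eq. (S4) take $r=M$, $X=0$, $J=1$, and the matrix $U$ of eq. (S3). Then $p$ is the monic polynomial (6). By the Cauchy–Binet formula,

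$$
Z_n=\Big\langle\sum_{|I|=|I'|=n}(\det U_{II'})^2\Big\rangle\ \xrightarrow{\,L\to\infty\,}\ \langle\eta_n|e^{-tH}|\eta_n\rangle .
$$

As a polynomial in $\lambda^2$, $p$ has $M$ real nonnegative zeros, and the $Z_n$ are their elementary symmetric functions. Newton's inequalities imply $Z_n^2\ge Z_{n-1}Z_{n+1}$ for $1\le n\le M-1$. Letting $L\to\infty$ and then using eq. (S2) gives

$$
2E(2n)\le E(2n-2)+E(2n+2).
$$

This proves eq. (2).

### The upper bound in a harmonic trap

We set $\omega=1$ and $N=2n$. Let $\Omega_k$ be the Slater determinant of $\phi_0,\dots,\phi_{k-1}$, and define

$$
\Phi_k=\Omega_k\otimes\Omega_k,\qquad A_k=\langle\Phi_k|e^{-tH}|\Phi_k\rangle>0 .
$$

Let $\Omega'$ be $\Omega_n$ with $\phi_{n-1}$ replaced by $\phi_n$. The center-of-mass raising operator is $b^\dagger=N^{-1/2}\sum_ia_i^\dagger$, where $a_i^\dagger$ raises the oscillator level of particle $i$. Only the uppermost particles can be raised, so

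$$
\chi\equiv b^\dagger\Phi_n=(\Omega'\otimes\Omega_n+\Omega_n\otimes\Omega')/\sqrt2 .
$$

The relations $b\Phi_n=0$, $[b,b^\dagger]=1$ and $[H,b^\dagger]=b^\dagger$ give

$$
\langle\chi|e^{-tH}|\Phi_n\rangle=0,\qquad \langle\chi|e^{-tH}|\chi\rangle=e^{-t}A_n . \tag{S5}
$$

We apply eq. (S4) with $r=n+1$. We choose $X+\lambda J$ to consist of two equal diagonal blocks of size $n+1$. Each block vanishes except in its last two rows and columns, where it equals

$$
B=\begin{pmatrix}0&\kappa\\\kappa&\lambda\end{pmatrix},\qquad\kappa\in\mathbb R .
$$

Let $d_+=\det u$, and let $d_-$ be the principal minor of $u$ on the orbitals $0,\dots,n-2$, with $d_-=1$ for $n=1$. Let $G$ be the $2\times2$ matrix of $\Gamma(U)$ between the states $\Omega_n$ (index 1) and $\Omega'$ (index 2).

For $d_-\neq0$, eliminating the orbitals $0,\dots,n-2$ from $u$ leaves the Schur complement $W=G/d_-$, with $\det W=d_+/d_-$. The determinant in eq. (S4) is then $(-1)^{n-1}d_-^2$ times

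$$
\det\begin{pmatrix}B&W\\W^T&B\end{pmatrix}=(\det B)^2-{\rm Tr}\big[({\rm adj}\,B)\,W\,({\rm adj}\,B)\,W^T\big]+(\det W)^2 .
$$

It therefore equals $(-1)^n$ times

$$
\lambda^2G_{11}^2-2\lambda\kappa\,G_{11}(G_{12}+G_{21})+2\kappa^2(G_{11}G_{22}+G_{12}G_{21})-\kappa^4d_-^2-d_+^2 .
$$

By continuity this also holds for $d_-=0$.

We average over the signs, let $L\to\infty$, refine the Riemann sums, and let $M\to\infty$. By eq. (S3), the averages of $G_{11}^2$ and $d_\pm^2$ tend to $A_n$ and $A_{n\pm1}$. The averages of $G_{11}(G_{12}+G_{21})$ and $G_{11}G_{22}+G_{12}G_{21}$ tend to $\sqrt2\langle\chi|e^{-tH}|\Phi_n\rangle$ and $\langle\chi|e^{-tH}|\chi\rangle$. With eq. (S5) the limiting polynomial is

$$
A_n\lambda^2-\big(A_{n+1}-2\kappa^2e^{-t}A_n+\kappa^4A_{n-1}\big).
$$

Its zeros are real by Hurwitz's theorem, so the bracket is nonnegative. Choosing $\kappa^2=e^{-t}A_n/A_{n-1}$ gives

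$$
A_{n+1}A_{n-1}\ge e^{-2t}A_n^2 . \tag{S6}
$$

It remains to show that $\Phi_n$ overlaps a ground state. Consider the region in which the coordinates of each spin state are ordered. Replace a ground state by its modulus there and extend it antisymmetrically. This preserves the norm and does not raise the energy, so some ground state is nonnegative in that region. The function $\Phi_n$ is a Gaussian times two Vandermonde determinants and has a strict sign there.

Hence $A_n\ge c\,e^{-tE(2n)}$ with $c>0$ independent of $t$, while $A_{n\pm1}\le e^{-tE(2n\pm2)}$. Inserting these bounds into eq. (S6) and letting $t\to\infty$ gives $D(2n)\le2$. This proves eq. (7).

### Size of the staggering in a harmonic trap

We first need two energy bounds. For any $V\ge0$ the two-particle energy is at least the free dimer energy $-g^2/4$, so eq. (2) gives $E(2k)\ge-kg^2/4$. Apply this to a fixed state and let the trap frequency tend to zero. It follows that the kinetic plus interaction energy of any state of $2k$ particles is at least $-kg^2/4$.

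Next, for $\omega=1$ the trial function $e^{-|gx|/2-x^2/4}$ of the relative coordinate $x$ has the correct cusp. Its local energy is $\frac12-\frac{g^2}4-\frac{|gx|}2$. Adding the center-of-mass energy gives $E(2)\le1-g^2/4$. Summing eq. (7) then yields

$$
E(2k)\le kE(2)+k(k-1)\le k^2-kg^2/4 .
$$

Now let $N=2k-1$ and $Q=\int z^2\rho_\uparrow\,dz$. The state $\Psi_\uparrow$ in eq. (S1) has trap energy $Q$. By the two bounds, its total energy exceeds $E(2k)$ by at least $Q-k^2$. Removing the truncation in eq. (S1), under which $Q$ converges, we obtain

$$
Q\le k^2+2\Delta(N). \tag{S7}
$$

Let $\theta(z)=\max(0,1-z^2/R^2)$ and $\delta\rho=\rho_\uparrow-\rho_\downarrow$. Since $\int\theta^2=16R/15$ and $(1-\theta)\,\delta\rho\le z^2\rho_\uparrow/R^2$,

$$
1=\int\delta\rho\ \le\ \Big(\frac{16R}{15}\int\delta\rho^2\Big)^{1/2}+\frac Q{R^2}.
$$

The choice $R^2=5Q$ gives $\int\delta\rho^2\ge3/(5\sqrt{5Q})$. Together with eqs. (3) and (S7) this proves eq. (9), because $3/(5\sqrt5)>1/4$.

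For even $N$ and $|g|\ge2(N+3)$ we have $|g|\ge2\sqrt{(N+2)^2+4}$. Equation (9) then forces $\Delta(N\pm1)>1/2$, and eq. (4) gives $2\Delta(N)>1$, as stated in the main text.

### Subtraction of the bare level spacing

In any trap, first-order perturbation theory gives (see Ref. [6] for the harmonic case)

$$
E_{\rm sep}(2n+1)-E_{\rm sep}(2n)=|g|\int\rho_n\,(\phi_{n-1}^2-\phi_n^2)\,dz+O(g^2),\qquad \rho_n=\sum_{j<n}\phi_j^2 .
$$

Oscillator orbitals satisfy $\rho_n'=-\sqrt{2n}\,\phi_n\phi_{n-1}$ and $(\phi_n\phi_{n-1})'=\sqrt{2n}\,(\phi_{n-1}^2-\phi_n^2)$. Integration by parts turns the integral into $\int\phi_{n-1}^2\phi_n^2>0$. For each $n$ the step is therefore positive at weak coupling.

For a counterexample take two separate boxes of lengths $\ell$ and $2\ell$. Raise the floor of the longer box until its lowest level lies just below the second level of the shorter one. Then $\phi_0$ and $\phi_2$ lie in the shorter box and $\phi_1$ in the longer one. For $n=2$ the integral is $3/(4\ell)-1/\ell<0$, and it remains negative for a high but finite barrier. In this trap $E_{\rm sep}(5)<E_{\rm sep}(4)$ at weak coupling, although $S(4)>S(5)$ by eq. (4).

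---

[1] W. Satuła, J. Dobaczewski and W. Nazarewicz, Phys. Rev. Lett. **81**, 3599 (1998).

[2] K. A. Matveev and A. I. Larkin, Phys. Rev. Lett. **78**, 3749 (1997).

[3] G. Zürn, A. N. Wenz, S. Murmann, A. Bergschneider, T. Lompe and S. Jochim, Phys. Rev. Lett. **111**, 175302 (2013). The quoted sums use Table IV of its Supplemental Material.

[4] P. D'Amico and M. Rontani, Phys. Rev. A **91**, 043610 (2015).

[5] T. Grining *et al.*, arXiv:1507.03174.

[6] J. Hofmann, A. M. Lobos and V. Galitski, arXiv:1508.05947.

[7] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[8] G.-S. Tian, J. Phys. A **30**, 5329 (1997); G.-S. Tian and L.-H. Tang, Phys. Rev. B **58**, 12333 (1998).

[9] Y. Goto, arXiv:2612.22150.

[10] J. E. Hirsch, Phys. Rev. B **28**, 4059 (1983).

[11] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972); E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).

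[12] A. W. Marcus, D. A. Spielman and N. Srivastava, Ann. Math. **182**, 307 and 327 (2015).

[13] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942; C. Rayudu, J. Takahashi, O. Parekh and A. Zhao, arXiv:2611.10039.

[14] A. Mishra and A. Senthilkumar, arXiv:2612.23527, Lemma 2.3.

[15] C. Rayudu and J. Takahashi, arXiv:2607.10765.

[16] W. Kohn, Phys. Rev. **123**, 1242 (1961); L. Brey, N. F. Johnson and B. I. Halperin, Phys. Rev. B **40**, 10647 (1989).
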